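\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Frep}{Frep}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\Fq}{\mathbb{F}_q}
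\newcommand{\br}[1]{\overline{#1}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\bn}{{\boldsymbol n}}

\begin{document}

\title[Counting using Triangular Matrices]{Counting using Triangular Matrices.\\ Extensions from Quivers Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit Fei's three-part theorem on the rational points of GIT quotients for the algebras $kQ[E]$ and $kA_2\otimes kQ$. We give a short proof of the part on $kA_2\otimes kQ$, with a closed formula valid for every quiver, dimension vector and stability. The two parts on $kQ[E]$ are false as stated, and we give a counterexample over every finite field. We prove them under corrected hypotheses, in which flags of subrepresentations replace quiver Grassmannians.
\end{abstract}

\maketitle

\section*{Introduction}

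Let $k$ be a finite field, $Q$ a finite quiver, and $E$ a representation of $Q$. This note is about two algebras. The modules of $kA_2(Q):=kA_2\otimes kQ$ are the morphisms $M\to N$ between representations of $Q$. The modules of the one-point extension $kQ[E]$ are the morphisms $V\otimes E\to M$, where $V$ is a vector space. Throughout, $q$ runs over the cardinalities of the finite extensions of $k$, and $|X|$ is the number of $\Fq$-points of a variety $X$. We call $X$ {\em polynomial-count} if $|X|$ is a polynomial in $q$. We call $E$ {\em add-polynomial-count} if all the quiver Grassmannians $\Gr_\gamma(nE)$ are polynomial-count.

Reineke counted the moduli spaces of representations of path algebras by means of the Hall algebra \cite{R1,R2}. Fei carried this program over to quivers with relations. His main theorem \cite[Theorem 0.3]{Fc2} makes three assertions on the GIT quotients $\Mod_\alpha^\mu$.
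\begin{enumerate}
\item[(F1)] All $\Mod_\alpha^\mu(kQ[E])$ can be counted explicitly from the $\Gr_\gamma(nE)$, and they are polynomial-count if $E$ is add-polynomial-count.
\item[(F2)] All $\Mod_\alpha^\mu(kA_2(Q))$ are counted by explicit polynomials.
\item[(F3)] If $E$ is add-polynomial-count, certain GIT quotients for $kA_2\otimes kQ[E]$ are polynomial-count.
\end{enumerate}
The quotients meant in (F3) are specified in \cite[Theorem 9.2]{Fc2} and its proof. They parameterize a stable $kQ[E]$-module together with a submodule of any given dimension, in the case where semistability and stability agree.

We prove (F2) in full. {\em We do not prove} (F1) {\em and} (F3) {\em as stated, because they are false.} We refute them and prove corrected versions.

The starting point is one formula, valid for any quiver with relations. Write $r_{\alpha_1\cdots\alpha_s}(A)$ for the number of $A$-modules with a flag whose successive quotients have dimensions $\alpha_1,\dots,\alpha_s$, each weighted by the inverse order of its automorphism group. We describe stability by a weight $\sigma$; see Section \ref{S:prelim}.

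\begin{lemma}\label{L:key}
We have
$$\sum_{\sigma(\alpha)=0}|\Mod_\alpha^\sigma(A)|x^\alpha=\Exp\big((1-q)\Log Z\big),\qquad
Z=1+\sum_*(-1)^s r_{\alpha_1\cdots\alpha_s}(A)x^{\alpha_1+\cdots+\alpha_s}.$$
Here $*$ runs over the sequences of $s\geq1$ non-zero dimension vectors such that $\sigma(\alpha_1+\cdots+\alpha_i)\geq0$ for all $i$, with equality for $i=s$.
\end{lemma}

For both algebras we compute $r_{\alpha_1\cdots\alpha_s}$ in the same way. We choose the linear maps underlying the morphism first, and the arrows of $Q$ last. In this order the relations are linear equations. For $kQ[E]$ the answer involves varieties of chains of subrepresentations of $nE$, and for (F3) it involves ladders, that is, two chains with one contained termwise in the other. We call $E$ {\em chain-} or {\em ladder-polynomial-count} if these varieties are polynomial-count (Definition \ref{D:Fl}).

\begin{theorem}\label{T:main}{\ }
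\begin{enumerate}
\item All GIT quotients for $kQ[E]$ can be counted explicitly from the chain varieties of $E$, and they are polynomial-count if $E$ is chain-polynomial-count. This hypothesis holds if $Q$ is Dynkin, or if $Q$ is acyclic and $E$ is rigid.
\item All GIT quotients for $kA_2(Q)$ are counted by explicit polynomials.
\item The quotients in {\rm(F3)} are polynomial-count if $E$ is ladder-polynomial-count.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:counter}
Over every finite field $k$, the five-subspace quiver has an add-polynomial-count representation $E$ such that a geometric quotient $\Mod_\alpha^\sigma(kQ[E])$ has
$$2|k|^r+1-(-1)^r$$
points over the extension of degree $r$. Both {\rm(F1)} and {\rm(F3)} fail for this $E$.
\end{theorem}

The only earlier proof of (F2) that we know is Fei's. It inverts the Harder--Narasimhan recursion and counts two-step flags by a fibre bundle built from incidence varieties. It then uses analogs of the comultiplication and the antipode to allow strictly semistable points. The extensions to longer flags are indicated but not written out. Our proof consists of Lemmas \ref{L:key} and \ref{L:A2}. It treats flags of all lengths at once, and needs neither the Hall algebra nor Harder--Narasimhan filtrations.

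Several ideas are borrowed. The reduction to flagged modules is Fei's. Lemma \ref{L:c} extends \cite[Lemma 3.4]{R2} to unstable modules, by Weisner's argument for M\"obius functions \cite{W}. The passage to $\Exp$ is due to Mozgovoy and Reineke \cite{MR} (see also \cite[Theorem 8.3]{R3}), and Fei noted that it does not require a hereditary algebra. Putting the data at the vertices in normal form before counting the arrows is familiar from Hua's formula \cite{H}. For rigid $E$ and one particular slope, D\"onmez and Reineke \cite{DR} studied the moduli of $kQ[E]$ and found a recursion for their Poincar\'e polynomials.

Section \ref{S:prelim} fixes the notation and lists the background we use. Section \ref{S:chain} proves Lemma \ref{L:key}. Section \ref{S:ext} proves Theorem \ref{T:main}.(1) and locates the error in \cite{Fc2}. Section \ref{S:example} gives the counterexample. Sections \ref{S:A2} and \ref{S:delta} prove Theorem \ref{T:main}.(2) and (3). A reader who wants only (F2) can go from Section \ref{S:chain} straight to Section \ref{S:A2}.

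\section{Preliminary}\label{S:prelim}

\subsection{Triangular Representations}
Let $A$ be the algebra of a finite quiver with relations over $k$. We extend scalars to $\Fq$ without mention. An arrow $a$ goes from $ta$ to $ha$, and $\br M$ is the dimension vector of $M$. The group $\GL_\alpha$ acts on the variety $\Rep_\alpha(A)$ of $\alpha$-dimensional representations. For the quiver $Q$ we put
$$\langle\alpha,\beta\rangle=q^{\sum_v\alpha(v)\beta(v)-\sum_a\alpha(ta)\beta(ha)},\qquad
r_\alpha(Q)=\frac{q^{\sum_a\alpha(ta)\alpha(ha)}}{|\GL_\alpha|}.$$

Let $P$ be a finite poset. A linear map between $P$-graded spaces is {\em triangular} if it sends degree $p$ into the sum of the degrees $\leq p$. Given dimension vectors $\ba=(\alpha_p)_{p\in P}$ with sum $\alpha$, let $\Rep_\ba(A)$ be the variety of representations on $\bigoplus_pk^{\alpha_p}$ in which $A$ acts by triangular maps. Let $G_\ba\subset\GL_\alpha$ be the subgroup of triangular elements. Its order is $\prod_p|\GL_{\alpha_p}|\prod_{p'<p}q^{\alpha_p\cdot\alpha_{p'}}$. We set
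$$r_\ba(A)=|\Rep_\ba(A)|/|G_\ba|.$$
For the chain $P=[s]=\{1<\cdots<s\}$, being triangular means preserving the standard flag. Since $\GL_\alpha$ is transitive on flags of a given type,
\begin{equation}\label{eq:r}
r_{\alpha_1\cdots\alpha_s}(A)=\frac{|\Frep_{\alpha_1\cdots\alpha_s}(A)|}{|\GL_\alpha|}=\sum_{[M]}\frac{|\Fl_{\alpha_1\cdots\alpha_s}(M)|}{|\Aut M|}.
\end{equation}
Here $\Fl_{\alpha_1\cdots\alpha_s}(M)$ is the variety of flags of submodules $0=M_0\subset\cdots\subset M_s=M$ with $\br{M_i/M_{i-1}}=\alpha_i$, and $\Frep$ is the variety of representations together with such a flag. Following Fei, we call $A$ {\em F-polynomial-count} if all its $\Frep$ varieties are polynomial-count.

\subsection{Stability and Rational Points}
Let $\sigma$ be a weight, that is, an integral linear form on dimension vectors. We write $\sigma(M)$ for $\sigma(\br M)$. A module $M$ is {\em semistable} if $\sigma(M)=0$ and $\sigma(N)\leq0$ for all submodules $N$. It is {\em stable} if moreover $M\neq0$ and $\sigma(N)<0$ for $N\neq0,M$. In dimension $\alpha$, a slope $\mu=\sigma'/\theta$ defines the same notions as the weight $\theta(\alpha)\sigma'-\sigma'(\alpha)\theta$, so nothing is lost by using weights. We need two standard facts.
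\begin{itemize}
\item \cite{Ki} The semistable modules form an abelian category whose simple objects are the stable modules. The $\br k$-points of $\Mod_\alpha^\sigma(A)$ are the isomorphism classes of $\alpha$-dimensional direct sums of stable modules over $\br k$.
\item \cite[Section 4]{R2} Stable modules $S$ over $\Fq$ correspond bijectively to orbits $O$ of the $q$-Frobenius on classes of stable modules over $\br k$, through $S\otimes\br k=\bigoplus_{T\in O}T$. The field $\End S$ has $q_S:=q^{|O|}$ elements.
\end{itemize}
The second fact is stated for quivers. It holds with relations because these are not affected by field extension or by passing to summands. The $\Fq$-points of $\Mod_\alpha^\sigma(A)$ are the $\br k$-points fixed by Frobenius, so
\begin{equation}\label{eq:prod}
\sum_{\sigma(\alpha)=0}|\Mod_\alpha^\sigma(A)|x^\alpha=\prod_S\big(1-x^{\br S}\big)^{-1},
\end{equation}
where $S$ runs over the classes of stable modules over $\Fq$.

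\subsection{Counting}
Our power series have commuting variables, and their coefficients are functions of $q$. For $f$ without constant term, $\Exp f=\exp\sum_{n\geq1}f(q^n,x^n)/n$. Its inverse $\Log$ is given by M\"obius inversion. Both preserve the property that all coefficients are rational functions of $q$.

If $|X|$ is a rational function of $q$, then it is a polynomial. Indeed, its difference with its polynomial part tends to $0$ and takes values with bounded denominators, so it vanishes for large $q$.

For the examples we use Ringel's theorem on Hall polynomials \cite{R}: for representations $U,V,W$ of a Dynkin quiver, the number of subrepresentations of $W$ isomorphic to $V$ with quotient isomorphic to $U$ is a polynomial in $q$. By Gabriel's theorem the isomorphism classes do not depend on the field. In particular, quiver Grassmannians of Dynkin type are polynomial-count.

\section{The Chain Identity}\label{S:chain}

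For a module $M$ over $\Fq$ with $\sigma(M)\geq0$, let $L(M)$ be the set of submodules $N$ with $\sigma(N)\geq0$. We define $c(M)=\sum(-1)^s$, summed over all chains $0=M_0\subsetneq\cdots\subsetneq M_s=M$ in $L(M)$. Then $c(0)=1$, and deleting the last term of a chain gives
\begin{equation}\label{eq:mob}
\sum_{N\in L(M)}c(N)=0\qquad(M\neq0).
\end{equation}

\begin{lemma}\label{L:c}
Let $\sigma(M)=0$. If $M=\bigoplus_Sm_SS$ is a direct sum of stable modules, then $c(M)=\prod_S(-1)^{m_S}q_S^{\binom{m_S}2}$. Otherwise $c(M)=0$.
\end{lemma}

\begin{proof}
Let $M\neq0$. Since $\sigma(M)=0$, the maximum of $\sigma$ on the submodules of $M$ is attained at a non-zero one. Let $T$ be minimal among the non-zero submodules where it is attained. For $N\in L(M)$,
\begin{equation}\label{eq:sum}
\sigma(N+T)=\sigma(N)+\big(\sigma(T)-\sigma(N\cap T)\big)
\end{equation}
is a sum of two non-negative terms, so $N+T\in L(M)$. For $U\in L(M)$ containing $T$, let $g(U)$ be the sum of $c(N)$ over the $N\in L(M)$ with $N+T=U$. By \eqref{eq:mob} we have $\sum_{U'\subset U}g(U')=0$ for all such $U$, so $g=0$ by induction. Taking $U=M$, we get
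$$c(M)=-\sum_{\substack{N\in L(M),\ N\neq M\\ N+T=M}}c(N).$$
If $N$ occurs in this sum, both terms in \eqref{eq:sum} vanish. As $N\cap T\neq T$, minimality forces $N\cap T=0$ and $\sigma(T)=0$. So $c(M)=0$ unless $M$ is semistable and $T$ is a stable direct summand. In that case $N$ runs over all complements of $T$, and
$$c(M)=-|\Hom(M/T,T)|\,c(M/T).$$
The lemma follows by induction, since $|\Hom(M/T,T)|=q_T^{m_T-1}$ for $M=\bigoplus_S m_SS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
By \eqref{eq:r}, $Z=\sum c(M)x^{\br M}/|\Aut M|$, summed over the classes with $\sigma(M)=0$. We have $\Aut(\bigoplus m_SS)=\prod\GL_{m_S}(\End S)$, so Lemma \ref{L:c} gives
$$Z=\prod_S\sum_{m\geq0}\frac{x^{m\br S}}{(1-q_S)\cdots(1-q_S^m)}=\exp\sum_S\sum_{j\geq1}\frac{x^{j\br S}}{j(1-q_S^j)}.$$
The second equality is Euler's identity: for each $S$, both factors are the series $F(z)$ in $z=x^{\br S}$ determined by $F(0)=1$ and $F(q_Sz)=(1-z)F(z)$.

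Let $a(q,x)=\sum x^{\br T}$, summed over the stable classes over $\br k$ fixed by the $q$-Frobenius. An orbit $O$ contributes $|O|$ terms to $a(q^n,x)$ if $|O|$ divides $n$, and none otherwise. Substituting $n=j|O|$, we find $Z=\Exp\big(a/(1-q)\big)$. The same substitution turns the product \eqref{eq:prod}, which is $\exp\sum_{S,j}x^{j\br S}/j$, into $\Exp a$.
\end{proof}

\begin{remark}\label{R:conj}
It follows that all GIT quotients of an F-polynomial-count algebra are polynomial-count. This is \cite[Conjecture 2.6]{Fc2}.
\end{remark}

\section{Counting Flags for $Q[E]$}\label{S:ext}

We write a dimension vector of $kQ[E]$ as $(n,\alpha)$, where $n=\dim V$ sits at the new vertex ``$-$''. We work with any finite poset $P$, since the proof is the same and Section \ref{S:delta} needs it.

\begin{definition}\label{D:Fl}
For $\bn=(n_p)_{p\in P}$, put $X=\bigoplus_pn_pE$ and $X_p=\bigoplus_{p'\not\geq p}n_{p'}E$. Let $\Fl_{\bb,\bd}(\bn E)$ be the variety of families $(K_p)_{p\in P}$ of subrepresentations of $X$ such that
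$$X_p\subset K_p\subset K_p^+:=\bigcap_{p'>p}K_{p'},\qquad \br{X/K_p}=\beta_p,\qquad\br{K_p^+/K_p}=\delta_p.$$
An empty intersection means $X$. We call it a {\em chain variety} if $P=[s]$, and a {\em ladder variety} if $P=[s]\times[2]$ with the product order. We say that $E$ is {\em chain-polynomial-count} (resp. {\em ladder-polynomial-count}) if all its chain (resp. ladder) varieties are polynomial-count.
\end{definition}

When $P$ is a point these varieties are the Grassmannians of $nE$, and the next lemma is the formula of \cite[Lemma 5.1]{Fc2}.

\begin{lemma}\label{L:ext}
Put $\alpha_{\geq p}=\sum_{p'\geq p}\alpha_{p'}$. Then
$$|\Rep_{(\bn,\ba)}(kQ[E])|=\sum_{\bb,\bd}|\Fl_{\bb,\bd}(\bn E)|\prod_{p\in P}u_pw_p,$$
where
$$u_p=q^{\alpha_p\cdot(\beta_p-\delta_p)}\prod_{v\in Q_0}\prod_{l=0}^{\delta_p(v)-1}\big(q^{\alpha_p(v)}-q^l\big),\qquad
w_p=\prod_{a\in Q_1}q^{(\alpha_{\geq p}-\beta_p)(ta)\,\alpha_p(ha)}.$$
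\end{lemma}

\begin{proof}
We count pairs consisting of a triangular representation $M=\bigoplus_pM_p$ of $Q$ and a triangular morphism $f:X\to M$. Let $f_p$ and $f_{\geq p}$ be the components of $f$ in $M_p$ and in $M_{\geq p}=\bigoplus_{p'\geq p}M_{p'}$. Since $M_{\geq p}$ is a quotient representation of $M$, the kernel $K_p=\Ker f_{\geq p}$ is a subrepresentation of $X$. Clearly $K_p\subset K_p^+$, and $f$ is triangular exactly when $X_p\subset K_p$ for all $p$. We fix such a family $(K_p)$ and count the pairs that give rise to it.

First we choose the linear maps. We have $\Ker f_{\geq p}=\Ker f_p\cap\bigcap_{p'>p}\Ker f_{\geq p'}$. By descending induction on $p$, the kernels are the prescribed ones if and only if each $f_p$ vanishes on $K_p$ and is injective on $K_p^+/K_p$. This leaves $u_p$ choices for $f_p$.

Then we choose the arrows. A triangular map $M(a)$ is an arbitrary family of linear maps $m_p:M_{\geq p}(ta)\to M_p(ha)$, and $f$ commutes with $a$ if and only if
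$$m_p\circ f_{\geq p}=f_p\circ X(a)\qquad\text{for all }p.$$
The right side vanishes on $K_p(ta)$, because $K_p$ is a subrepresentation killed by $f_p$. So the equation has a unique solution on the image of $f_{\geq p}$, which has dimension $\beta_p(ta)$, and leaves $m_p$ free on a complement. Over all arrows this gives $w_p$ choices.
\end{proof}

\begin{proposition}\label{P:chain}
The algebra $kQ[E]$ is F-polynomial-count if and only if $E$ is chain-polynomial-count. This is the case if $Q$ is Dynkin, or if $Q$ is acyclic and $\Ext_Q^1(E,E)=0$.
\end{proposition}

\begin{proof}
Lemma \ref{L:ext} gives the ``if'' part. Conversely, a non-empty chain variety has $\beta_i=\delta_i+\cdots+\delta_s$. The coefficient $\prod u_iw_i$ vanishes unless $\bd\leq\ba$, and it is non-zero for $\bd=\ba$. So the formula can be solved for the chain varieties by induction on $\ba$.

Putting $U_i=K_i/X_i$ identifies a chain variety with the variety of sequences of subrepresentations
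\begin{equation}\label{eq:U}
U_{s+1}=0,\qquad U_i\subset U_{i+1}\oplus n_iE\quad(i=s,\dots,1)
\end{equation}
of fixed dimension vectors. If $Q$ is Dynkin, their number is a sum of products of Hall polynomials.

For $Q$ acyclic we quote two results of \cite[Section 6]{Fc1}. First, if $\Ext_Q^1(U,V)=0$, then the number of flags of a given type in $U\oplus V$ is a sum of terms $q^e|\Fl_{\boldsymbol\lambda}(U)||\Fl_{\boldsymbol\nu}(V)|$, one for each splitting of the type as $\boldsymbol\lambda+\boldsymbol\nu$, with $e$ depending only on the splitting. Second, the flag varieties of an indecomposable rigid representation are polynomial-count. By the first result, so are those of any rigid representation.

Now let $E$ be rigid. Let $\Phi_i(U)$ be the number of choices of $U_{i-1},\dots,U_1$ given $U_i=U$. Then $\Phi_1=1$ and $\Phi_{i+1}(U)=\sum\Phi_i(U')$, summed over the $U'\subset U\oplus n_iE$ of the prescribed dimension. Every $U$ that occurs embeds in a multiple of $E$, so $\Ext_Q^1(U,E)=0$. By induction and the two results, $\Phi_i(U)$ is a linear combination of flag counts of $U$, whose coefficients are rational in $q$ and independent of $U$. The number we want is $\Phi_{s+1}(0)$.
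\end{proof}

Theorem \ref{T:main}.(1) follows from Lemmas \ref{L:key} and \ref{L:ext} and Proposition \ref{P:chain}.

\begin{remark}\label{R:error}
The proof of (F1) in \cite{Fc2} rests on Lemma 4.1 there, which lets the off-diagonal blocks of the arrows of $Q$ vary freely. But these blocks enter the relations. Take for $Q$ the quiver $1\xrightarrow{b}2$ and for $E$ the simple at $1$. Then $kQ[E]$ has one more arrow $a$, from ``$-$'' to $1$, and the relation $ab=0$. The $\Frep$ variety with submodule of dimension $(0,0,1)$ and quotient of dimension $(1,1,0)$ is $\{ab=0\}\subset\mathbb A^2$. It has $2q-1$ points, whereas that lemma gives $q^2$.
\end{remark}

\section{A 7-vertex Counterexample}\label{S:example}

Let $Q$ have vertices $0,1,\dots,5$ and one arrow $i\to0$ for each $i\neq0$. Fix a monic quadratic $h\in k[t]$ with $h(0)h(1)\neq0$, and put $W=k[t]/(h)$. Let $E$ be given by $E(0)=W\oplus W$ and its subspaces
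\begin{gather*}
E(1)=W\oplus0,\qquad E(2)=0\oplus W,\qquad E(3)=\{(w,w)\mid w\in W\},\\
E(4)=k\,(1,t),\qquad E(5)=k\,(t,t^2).
\end{gather*}
The sum $\Gamma=E(4)+E(5)$ is the graph of multiplication by $t$. Since $t$ and $t-1$ are units in $W$, it is a complement to each of $E(1),E(2),E(3)$. Let $\rho$ be the number of distinct roots of $h$ in $\Fq$. It is also the number of $t$-invariant lines in $W$ over $\Fq$.

\begin{lemma}\label{L:add}
Each $|\Gr_\gamma(nE)|$ is a polynomial in $q$ which does not depend on $h$.
\end{lemma}

\begin{proof}
Let $D$ be the restriction of $E$ to the subquiver of type $D_4$ on the vertices $0,1,2,3$. We regard subspaces of $D(0)$ as subrepresentations of $D$. Write $nE=V\otimes E$. A subrepresentation of it amounts to two subspaces $U_4,U_5\subset V$ and a subrepresentation of
$$(V\otimes D)\big/\big(U_4\otimes E(4)+U_5\otimes E(5)\big).$$
A basis of $V$ adapted to $U_4$ and $U_5$ splits this quotient into copies of $D$, $D/E(4)$, $D/E(5)$ and $D/\Gamma$. The multiplicities depend only on $n$ and the dimensions of $U_4$, $U_5$ and $U_4\cap U_5$. The number of pairs with these dimensions is a polynomial in $q$, and Grassmannians of type $D_4$ are polynomial-count. So $|\Gr_\gamma(nE)|$ is a polynomial.

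The four summands do not depend on $h$ up to isomorphism. Indeed, $\GL(W)$ acts on $D$ by automorphisms, transitively on the vectors $(w,w')$ with $w,w'$ linearly independent, and all three arrows of $D/\Gamma$ are bijective.
\end{proof}

We choose the following dimension vector and weight for $kQ[E]$.
$$\begin{array}{c|ccccccc}
 & -&0&1&2&3&4&5\\\hline
\alpha&1&2&1&1&1&1&1\\
\sigma&4&-11&2&2&2&6&6
\end{array}$$

\begin{lemma}\label{L:count}
Every semistable module of dimension $\alpha$ is stable, and
$$|\Mod_\alpha^\sigma(kQ[E])|=2q+2-\rho.$$
\end{lemma}

\begin{proof}
Consider a module $f:E\to M$ of dimension $\alpha$ and a proper non-zero submodule $N$. Then $\sigma(N)$ is positive, odd, or negative according as $\dim N(0)$ is $0$, $1$ or $2$. This proves the first claim. By \eqref{eq:prod} it remains to count the stable modules over $\Fq$.

There is no $N$ with $N(0)=0$ exactly when $f\neq0$ and the five arrows of $M$ are injective. Such a module is given by five lines $\ell_i\subset\Fq^2$ and a non-zero linear map $\varphi:E(0)\to\Fq^2$ with $\varphi(E(i))\subset\ell_i$. The isomorphism classes are the $\GL_2$-orbits of these data. Define the {\em load} of a line $\ell$ to be the sum of $\sigma(i)$ over the $i$ with $\ell_i=\ell$, plus $4$ if $\Img\varphi=\ell$. The module is stable if and only if every load is less than $11$.

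Suppose that $\varphi$ has rank $2$. Its kernel is a plane that meets $E(1)$, $E(2)$ and $E(3)$ non-trivially, so it is $L\oplus L$ for a line $L\subset W$. Such a plane contains no $E(i)$. Hence $\ell_i=\varphi(E(i))$, and each $L$ gives exactly one isomorphism class. The lines $\ell_1,\ell_2,\ell_3$ are distinct, so the module is stable if and only if $\ell_4\neq\ell_5$. This means that $(L\oplus L)\cap\Gamma=0$, that is, $L$ is not $t$-invariant. We get $q+1-\rho$ classes.

Suppose that $\varphi$ has rank $1$, with image $\ell$. Since $E(1)+E(2)=E(0)$, the load of $\ell$ is at least $4+2$ before we count $\ell_4$ and $\ell_5$. So stability forces $\ell_4,\ell_5\neq\ell$, and then $\varphi(\Gamma)=0$. As $\Gamma$ is a complement to each of $E(1),E(2),E(3)$, it follows that $\ell_1=\ell_2=\ell_3=\ell$. Such a module is stable if and only if $\ell,\ell_4,\ell_5$ are distinct. The group $\GL_2$ is transitive on triples of distinct lines, with the scalars as stabilizer. So the classes correspond to the hyperplanes $\Ker\varphi\supset\Gamma$, and there are $q+1$ of them.
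\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Take $h$ irreducible. By Lemma \ref{L:add}, $E$ is add-polynomial-count. For $q=|k|^r$ we have $\rho=1+(-1)^r$. So the count in Lemma \ref{L:count} is $2q+2$ for odd $r$ and $2q$ for even $r$, which is not a polynomial. This refutes (F1).

Let $\gamma$ be the dimension vector of the simple at the sink $0$. Every module of dimension $\alpha$ has $q+1$ submodules of dimension $\gamma$. The corresponding quotient in (F3) therefore has $(q+1)(2q+2-\rho)$ points, which refutes (F3).
\end{proof}

\begin{remark}
If $|k|>2$ we can also take $h=(t-\lambda)^2$ with $\lambda\neq0,1$. This changes $|\Mod_\alpha^\sigma(kQ[E])|$ to $2q+1$, and changes none of the functions $|\Gr_\gamma(nE)|$. So no formula in these functions can count all the quotients.

What the Grassmannians miss is the classical problem of lines meeting four given lines in $\mathbb P^3$. Flags detect it: $E$ has exactly $\rho$ flags $K\subset K'$ with $\br K=(2,1,1,1,0,0)$ and $\br{K'}=(3,1,1,1,1,1)$.
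\end{remark}

\section{Counting Flags for $A_2(Q)$}\label{S:A2}

We first treat a single vertex. Consider the category whose objects are triangular maps between $[s]$-graded vector spaces, and whose morphisms are commutative squares of triangular maps. Let
$$\mathcal T=\{(i,j)\mid0\leq i\leq j\leq s+1\}\setminus\{(0,0),(0,s+1),(s+1,s+1)\}.$$
For $(i,j)\in\mathcal T$, let $I_{ij}$ be the identity map from a line in degree $j$ to a line in degree $i$. We replace the source by $0$ if $j=s+1$, and the target by $0$ if $i=0$.

Every object is a direct sum of the $I_{ij}$. To see this, order homogeneous bases by degree. Multiplying on both sides by invertible upper triangular matrices reduces any matrix to a partial permutation matrix, as in the Bruhat decomposition. The multiplicities are unique by the Krull--Schmidt theorem.

A morphism $I_{ij}\to I_{i'j'}$ consists of a scalar on the sources, which can be non-zero only if $j'\leq j\leq s$, and a scalar on the targets, which can be non-zero only if $1\leq i'\leq i$. Commutativity says that the two scalars are equal when $j\leq s$ and $i'\geq1$, and it is no condition otherwise. Hence $\Hom(I_{ij},I_{i'j'})$ is one-dimensional if
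\begin{equation}\label{eq:hom}
i'\leq i,\qquad j'\leq j,\qquad(i',j)\neq(0,s+1),
\end{equation}
and is zero otherwise. For distinct $\tau=(i,j)$ and $\tau'=(i',j')$ in $\mathcal T$, we write $\tau\to\tau'$ if \eqref{eq:hom} holds.

\begin{lemma}\label{L:A2}
Let $\alpha_l=(\beta_l,\gamma_l)$, where $\beta_l$ refers to the source and $\gamma_l$ to the target. Then
$$r_{\alpha_1\cdots\alpha_s}(kA_2(Q))=\sum_d\ \prod_{\tau\in\mathcal T}r_{d_\tau}(Q)\prod_{\tau\to\tau'}\langle d_\tau,d_{\tau'}\rangle^{-1}.$$
The sum is over the families $d=(d_\tau)_{\tau\in\mathcal T}$ of dimension vectors of $Q$ such that $\sum_id_{il}=\beta_l$ and $\sum_jd_{lj}=\gamma_l$ for $1\leq l\leq s$.
\end{lemma}

\begin{proof}
A triangular module $f:M\to N$ consists of an object $f_v$ of the above category for each vertex $v$, and a morphism $(M(a),N(a)):f_{ta}\to f_{ha}$ for each arrow $a$. The $G_\ba$-orbits of families $(f_v)$ are indexed by the $d$ in the statement, through $f_v\cong\bigoplus_\tau d_\tau(v)I_\tau$. An orbit contributes $\prod_a|\Hom(f_{ta},f_{ha})|\big/\prod_v|\Aut f_v|$. By \eqref{eq:hom}, the endomorphisms of $f_v$ are block triangular, and
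\begin{align*}
|\Hom(f_{ta},f_{ha})|&=\prod_\tau q^{d_\tau(ta)d_\tau(ha)}\prod_{\tau\to\tau'}q^{d_\tau(ta)d_{\tau'}(ha)},\\
|\Aut f_v|&=\prod_\tau|\GL_{d_\tau(v)}|\prod_{\tau\to\tau'}q^{d_\tau(v)d_{\tau'}(v)}.
\end{align*}
Taking the quotient gives the formula.
\end{proof}

Substituting Lemma \ref{L:A2} into Lemma \ref{L:key} expresses every $|\Mod_\alpha^\sigma(kA_2(Q))|$ as an explicit rational function of $q$, hence as a polynomial. This proves Theorem \ref{T:main}.(2).

\section{$\Delta$-analog}\label{S:delta}

We return to any $A$, and assume that $\sigma(\alpha)=0$ and that every semistable module of dimension $\alpha$ over $\br k$ is stable. Fix a dimension vector $\gamma$, and write $\|\cdot\|$ for total dimension. In dimension $(\gamma,\alpha)$, the slope for $kA_2\otimes A$ used in (F3) (see \cite[Section 1]{Fc1}) amounts to the weight
$$\hat\sigma(\gamma',\alpha')=C\sigma(\alpha')+\|\alpha\|\|\gamma'\|-\|\gamma\|\|\alpha'\|,\qquad C\gg0.$$
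A module $N\to M$ is destabilized by a non-zero kernel, and by any submodule of $M$ with $\sigma>0$. If there is neither, then $M$ is stable and every proper non-zero submodule has $\hat\sigma<0$. So $\Mod_{(\gamma,\alpha)}^{\hat\sigma}(kA_2\otimes A)$ parameterizes a stable $M$ together with a point of $\Gr_\gamma(M)$.

\begin{lemma}\label{L:delta}
We have
$$|\Mod_{(\gamma,\alpha)}^{\hat\sigma}(kA_2\otimes A)|=(1-q)\sum_*(-1)^s\sum_\ba r_\ba(A).$$
Here $*$ is as in Lemma \ref{L:key}, with $\alpha_1+\cdots+\alpha_s=\alpha$. The inner sum is over the families $\ba$ indexed by $[s]\times[2]$ with $\alpha_{i1}+\alpha_{i2}=\alpha_i$ and $\sum_i\alpha_{i1}=\gamma$.
\end{lemma}

\begin{proof}
For $\br M=\alpha$, Lemma \ref{L:c} shows that $(1-q)c(M)/|\Aut M|$ is $1$ if $M$ is stable and $0$ otherwise. So the left side equals
$$(1-q)\sum_*(-1)^s\sum_{[M]}\frac{|\Fl_{\alpha_1\cdots\alpha_s}(M)|\,|\Gr_\gamma(M)|}{|\Aut M|}.$$
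A flag $(M_i)$ and a subspace $N$ have a common adapted basis. Thus there is a grading by $[s]\times[2]$ in which $M_i$ is the sum of the degrees $\leq(i,2)$, and $M_i\cap N$ is the sum of the degrees $\leq(i,1)$. The dimensions $\ba$ of this grading classify the $\GL_\alpha$-orbits of such pairs. A linear map preserves the flag and the subspace exactly when it is triangular. As in \eqref{eq:r}, the sum over $[M]$ is therefore $\sum_\ba r_\ba(A)$.
\end{proof}

Theorem \ref{T:main}.(3) follows from Lemmas \ref{L:delta} and \ref{L:ext}.

\begin{example}
Suppose that all arrows act on $E$ by zero, as in Remark \ref{R:error}. Then $E$ is ladder-polynomial-count. To see this, put $U_i=(K_{i1}/X_{i1}\to K_{i2}/X_{i2})$. A ladder becomes a sequence as in \eqref{eq:U}, with $n_iE$ replaced by $E_i=n_{i1}(E\to0)\oplus n_{i2}(E\xrightarrow{1}E)$. The data $\bb,\bd$ are determined by the isomorphism classes of the $U_i$ and the $(U_{i+1}\oplus E_i)/U_i$. All of these are representations of a disjoint union of quivers of type $A_2$, so the count is a sum of products of Hall polynomials.
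\end{example}

We have not been able to settle the ladder version of Proposition \ref{P:chain}.

\begin{question}
Is $E$ ladder-polynomial-count whenever $Q$ is Dynkin, or $Q$ is acyclic and $E$ is rigid?
\end{question}

\end{document}
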